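\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem*{note}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{\arabic{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Ib}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Or}{\mathbf O}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\rr}{\mathrm r}
\newcommand{\hh}{\mathrm h}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{Orbit spaces of three-dimensional compact linear Lie groups as quotients by finite groups}
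\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
For a compact linear group with Lie algebra $\su_2$, not necessarily connected, we determine when the orbit space is homeomorphic to the quotient of a vector space by a finite linear group, and we exhibit the finite group. We deduce necessary and sufficient conditions for the orbit space to be a homology, topological or piecewise linear manifold, with or without boundary.

\smallskip
\textbf{Key words:} Lie group, orbit space, orbifold, homology manifold.
\end{quote}

\section{Introduction}

This paper continues Styrt's study \cite{St2} of the orbit spaces of simple three-dimensional groups. We begin with the three classes of spaces that will concern us. The orbit space of a compact linear group is always regarded as a semialgebraic set, by means of its basic invariants.

\begin{df}
A \emph{finite quotient} is a space $W/\Gamma$, where $W$ is a Euclidean space and $\Gamma\subset\Or(W)$ is a finite group.
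\end{df}

\begin{df}
An $n$-dimensional polyhedron $X$ is a \emph{homology manifold with boundary} if, for every $x\in X$, the group $H_i(X,X\setminus\{x\};\Z)$ vanishes for $i\ne n$ and is $\Z$ or $0$ for $i=n$. The points where it is $0$ for $i=n$ form the boundary.
\end{df}

\begin{df}
A semialgebraic set is a \emph{PL manifold with boundary} if each of its points has a neighbourhood semialgebraically homeomorphic to an open subset of a half-space.
\end{df}

The boundary is allowed to be empty, and half-spaces are closed.

Let $V$ be a Euclidean space and $G\subset\Or(V)$ a compact group with identity component $G^0$ and Lie algebra $\g\cong\su_2$. Put $V_0:=V^{G^0}$ and $U:=V_0^\perp$. Let $n_1\ge\dots\ge n_l>1$ be the dimensions of the irreducible components of the $G^0$-module $U$. We call $(n_1,\dots,n_l)$ the \emph{type} of $G$ and put
\[
q=q(V):=\sum_{i=1}^l\Bigl[\frac{n_i}2\Bigr].
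\]

The main theorem of \cite{St2} says that $q\le4$ if $V/G$ is a smooth manifold with a piecewise smooth factorization map. In \cite{St3} the same bound was obtained for homology manifolds without boundary. In the opposite direction, \cite{St2} reduces the types $(4,4)$, $(4,3)$, $(3,3,3)$ to finite groups. For connected $G$ it also shows that the types $(7)$, $(8)$, $(5,3)$ give topological manifolds and that $(5,4)$ does not give a smooth one; the types $(9)$ and $(5,5)$ are left open there. Groups with commutative $G^0$ are treated in \cite{St1}. For finite groups the manifold problem was solved by Lange \cite{La1,La2,La3}, after work of Mikhailova \cite{Mi}. Quotients of spheres that are \emph{isometric} to orbifolds are classified, for connected groups, in \cite{GL}.

We show that the bound $q\le4$ holds for all orbit spaces that are topologically orbifolds, and that a small addition makes it a criterion. Denote the identity operator by $E$. If $g\in G$ and $\Ad(g)\ne E$, then $\rk(E-g)\ge q$ (Lemma~\ref{rank}). When equality holds, we call $g$ a \emph{mirror}.

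\begin{df}
The group $G$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $q\le3$;
\item $q=4$ and all $n_i$ are even;
\item $q=4$ and $G$ contains a mirror.
\end{itemize}
\end{df}

Theorems \ref{main}--\ref{top} are proved in \S\,\ref{proofs}.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item $V/G$ is semialgebraically homeomorphic to a finite quotient;
\item the image of the origin in $V/G$ has an open neighbourhood homeomorphic to a finite quotient;
\item $G$ is admissible.
\end{enumerate}
\end{theorem}

As in \cite{St1,St2}, put $\omega(g):=\rk(E-g)-\rk(E-\Ad(g))$. Let $G^\rr$ be the subgroup generated by $G^0$ and all $g\in G$ with $\omega(g)\le2$.

\begin{theorem}\label{pl}
Let $q\ge3$. The following conditions are equivalent:
\begin{enumerate}
\item $V/G$ is a PL manifold with boundary;
\item $V/G$ is semialgebraically homeomorphic to a vector space or a half-space;
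\item $G$ is admissible and $G=G^\rr$.
\end{enumerate}
\end{theorem}

Let $\Ib\subset\Hb$ be the binary icosahedral group. A \emph{Poincar\'e group} is the group $\Ib$ acting by left multiplications on a four-dimensional subspace, isometrically identified with $\Hb$, and trivially on the orthogonal complement. This subspace is its \emph{support}.

\begin{theorem}\label{top}
Let $q\ge3$. The following conditions are equivalent:
\begin{enumerate}
\item $V/G$ is a homology manifold with boundary;
\item $V/G$ is homeomorphic to a vector space or a half-space;
\item $G$ is admissible and is an internal direct product $G^\rr\times P_1\times\dots\times P_k$, where $k\ge0$ and the $P_i\subset\Or(V)$ are Poincar\'e groups.
\end{enumerate}
When they hold, the boundary is empty if and only if $G\subset\SO(V)$.
\end{theorem}

For $q\le2$ the orbit space is the product of a ray and an explicit finite quotient (Theorem~\ref{model}). So it is never a homology manifold without boundary, and Lange's theorem decides whether it is a manifold with boundary.

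\begin{cor}\label{types}
Each of the thirteen types with $q\in\{3,4\}$ occurs for a group whose orbit space is semialgebraically homeomorphic to a vector space. A connected group has this property exactly for the types
\[
(3,3,3),\ (4,3),\ (5,3),\ (7),\ (4,4),\ (8),\ (5,5),\ (9).
\]
For every other connected group with $q\ge3$, the orbit space is neither a homology manifold with boundary nor the underlying space of an orbifold.
\end{cor}

For example, the space of real ternary cubic forms, which has type $(7,3)$, becomes $\R^7$ modulo $\Or_3$, but is not an orbifold modulo $\SO_3$.

We now describe the finite groups. Let $C$ be the centralizer of $G^0$ in $\Or(U)$, and let $Z:=\Ker\Ad$, a finite subgroup of $C\times\Or(V_0)$. Write $U_d$ for the $d$-dimensional real irreducible representation of the group $\Sp_1$ of unit quaternions. Table~\ref{tab} assigns to each type with $q\le4$ a finite extension $\widehat C$ of $C$ and a representation $L$ of $\widehat C$. A summand $\R$ denotes the trivial representation.

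Outside rows 1--3 we have $\widehat C=C$. In rows 1--3 at most one $n_i$ exceeds $3$. Write it as $2m+1$, or put $m:=0$ if there is none. Then $C=\Or_1\times\Or_{q-m}$, without the first factor if $m=0$. The group $B_m\subset\Or_m$ of signed permutations maps to $\Or_1$ by the product of the signs. Finally, $S_0$ is the space of traceless symmetric $q\times q$ matrices whose first $m$ diagonal entries are equal; the group $\widehat C\subset\Or_q$ acts on it by conjugation.

\begin{table}[ht]
\centering
\caption{}\label{tab}
\begin{tabular}{|r|l|l|l|}
\hline
 & Type & $\widehat C$ & $L$\\\hline
1 & $(3)$, $(3,3)$, $(5)$ & $B_m\times\Or_{q-m}$ & $S_0$\\
2 & $(3,3,3)$, $(5,3)$, $(7)$ & $B_m\times\Or_{q-m}$ & $S_0\oplus\det$\\
3 & $(3,3,3,3)$, $(5,3,3)$, $(7,3)$, $(9)$ & $B_m\times\Or_{q-m}$ & $S_0$\\
4 & $(4)$ & $\Sp_1$ & $0$\\
5 & $(4,3)$ & $\Sp_1\times\Or_1$ & $(U_3\otimes\R^1)\oplus\R$\\
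6 & $(4,4)$ & $\Sp_2\cong\mathbf{Spin}_5$ & $\R^5$\\
7 & $(8)$ & $\Sp_1$ & $U_5$\\
8 & $(5,5)$ & $\Or_2$ & $\mathrm{Sym}^2_0\R^2\oplus\mathrm{Sym}^3\R^2\oplus\R$\\
9 & $(4,3,3)$ & $\Sp_1\times\Or_2$ & $(U_3\otimes\R^2)\oplus\R$\\
10 & $(5,4)$ & $\Sp_1\times\Or_1$ & $(U_5\otimes\R^1)\oplus\R$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{model}
Let $G$ be admissible, and let $\Gamma$ be the preimage of $Z$ in $\widehat C\times\Or(V_0)$. Then $V/G$ is semialgebraically homeomorphic to $(L\oplus V_0)/\Gamma$ if $q\ge3$, and to $\R_{\ge0}\times(L\oplus V_0)/\Gamma$ if $q\le2$.
\end{theorem}

This theorem is proved in \S\,\ref{cases}, independently of \S\,\ref{proofs}. For the types $(4,4)$, $(4,3)$, $(3,3,3)$ it is \cite[Theorem~1.4]{St2}.

\begin{note}
Semialgebraic maps take the place here of the piecewise smooth maps of \cite{St2}. We do not discuss whether the factorization maps can be made $C^\infty$.
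\end{note}

\section{Notation and auxiliary facts}

In this section $G\subset\Or(V)$ is any compact group, $X:=V/G$, and $\pi\colon V\to X$ is the projection. We define $\omega$ and $G^\rr$ as above. For a finite group, $G^\rr$ is generated by the \emph{reflections} and \emph{rotations}, that is, the elements with $\rk(E-g)=1$ and $2$.

\begin{theorem}[Lange]\label{lange}
Let $\Gamma\subset\Or(W)$ be finite.
\begin{enumerate}
\item $W/\Gamma$ is a PL manifold with boundary if and only if $\Gamma=\Gamma^\rr$. It is then semialgebraically homeomorphic to a vector space or a half-space.
\item $W/\Gamma$ is a homology manifold with boundary if and only if $\Gamma=\Gamma^\rr\times P_1\times\dots\times P_k$, where the $P_i$ are Poincar\'e groups and the factors act in pairwise orthogonal subspaces.
\item A quotient as in \textup{2)} is homeomorphic to a vector space or a half-space if $\dim W\ge6$, or if $\dim W=5$ and $\Gamma$ contains no reflection.
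\end{enumerate}
\end{theorem}

See \cite{La1}, \cite[Theorem~D]{La3} and \cite[Theorem~A]{La2}, respectively. In \cite{La1}, part 1) is stated for the natural PL structure on $W/\Gamma$, which is the cone over a finite simplicial complex. Our formulation is equivalent, since compact semialgebraic sets have unique triangulations up to PL homeomorphism \cite{SY}. The groups with $\Gamma=\Gamma^\rr$ are listed in \cite{LM}.

\begin{theorem}[Armstrong \cite{Arm}]\label{arm}
Let a compact Lie group $K$ act smoothly on a simply connected manifold $M$. Then $\pi_1(M/K)$ is the quotient of $K$ by the subgroup generated by $K^0$ and all stabilizers. The class of $g$ is the image of a path from the base point $v$ to $gv$.
\end{theorem}

We will apply this to the complement, in a vector space or an open ball, of a closed semialgebraic set of codimension at least $3$. Such a complement is simply connected.

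For $v\in V$ put $N_v:=(\g v)^\perp$. Write $N_v=N_v^{G_v}\oplus M_v$ orthogonally, and put $d(v):=\dim N_v^{G_v}$. By the slice theorem, $G_{v+u}=(G_v)_u$ for small $u\in N_v$, and a neighbourhood of $x=\pi(v)$ is homeomorphic to $\R^{d(v)}\times M_v/G_v$. If $\Sigma_v$ denotes the quotient of the unit sphere of $M_v$ by $G_v$, then
\begin{equation}\label{loc}
H_i(X,X\setminus\{x\})\cong\widetilde H_{i-d(v)-1}(\Sigma_v).
\end{equation}
If $G_v$ is finite and $g\in G_v$, then $\omega(g)=\dim(E-g)N_v$.

Put $n:=\dim V-\dim G$ and $F_j:=\{\pi(v):d(v)\le n-j\}$. The set $F_j$ is a closed union of orbit type strata. It is semialgebraic, of dimension at most $n-j$.

\begin{lemma}\label{pi1}
Suppose that the vectors with infinite stabilizer have image of dimension at most $n-3$ in $X$.
\begin{enumerate}
\item If $F\supset F_3$ is a closed semialgebraic set with $\dim F\le n-3$, then $\pi_1(X\setminus F)\cong G/G^\rr$.
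\item If $X$ is a topological manifold with boundary, then its boundary is nonempty exactly when $\omega(g)=1$ for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi(v)\notin F_3$, then $G_v$ is finite and $\dim M_v\le2$, so $\omega\le2$ on $G_v$.

For any $g\in G$, the fibres of $\pi|_{V^g}$ are the fixed sets of $g$ in the orbits. Their dimension is at most $\dim\g^{\Ad(g)}$. Therefore
\begin{equation}\label{fix}
\dim\pi(V^g)\ge\dim V^g-\dim\g^{\Ad(g)}=n-\omega(g).
\end{equation}
Thus $g$ has a fixed vector outside $\pi^{-1}(F)$ if and only if $\omega(g)\le2$. Since $\pi^{-1}(F)$ has codimension at least $3$, Theorem~\ref{arm} gives 1).

A nonempty boundary has dimension $n-1$, so it is not contained in $F_2$. A point $\pi(v)\notin F_2$ is a boundary point exactly when $\dim M_v=1$, that is, when $G_v$ contains an element with $\omega=1$. By \eqref{fix}, every element with $\omega=1$ belongs to such a stabilizer.
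\end{proof}

For a polyhedron $Y$ of pure dimension, let $Y^\hh$ be its largest open subset that is a homology manifold with boundary. The following property will distinguish finite quotients from other orbit spaces.

\begin{lemma}\label{inj}
Every point of a finite quotient $Y=W/\Gamma$ has arbitrarily small open neighbourhoods $O$ such that $O^\hh$ is path-connected and $\pi_1(O^\hh)\to\pi_1(Y^\hh)$ is injective.
\end{lemma}

\begin{proof}
Call a Poincar\'e group $P\subset\Gamma$ with support $S$ \emph{full} if it contains every element of $\Gamma$ that is trivial on $S^\perp$. Let $\Gamma^\hh$ be generated by $\Gamma^\rr$ and the full Poincar\'e subgroups $P_1,\dots,P_k$. We first show that
\begin{equation}\label{split}
\Gamma^\hh=\Gamma^\rr\times P_1\times\dots\times P_k,
\end{equation}
with the factors acting in pairwise orthogonal subspaces. A splitting of this kind is obtained geometrically in \cite{La2}; we give an arithmetic argument.

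Let $P,P'\subset\Gamma$ be Poincar\'e groups with supports $S,S'$, and let $\Pi,\Pi'$ be the orthogonal projections onto them. Put $\tau:=2\cos(\pi/5)$, and let $a\in P$ be a quaternion with real part $\tau/2$. Since $2-\tau=\tau^{-2}$,
\[
\Pi=\tau^2(2E-a-a^{-1}),
\]
and similarly for $\Pi'$. Hence $\Pi\Pi'$ lies in the image of $\Z[\tau][\Gamma]$, and its eigenvalues are algebraic integers. Apply any automorphism of the field $\Cb$ to the matrix entries. The image of $\Gamma$ is unitary for some Hermitian form, and the formula shows that the images of $\Pi,\Pi'$ are self-adjoint idempotents. So all conjugates of an eigenvalue of $\Pi\Pi'$ lie in $[0,1]$. Taking the norm, we see that the eigenvalue is $0$ or $1$. Thus $\Pi$ and $\Pi'$ commute.

The same holds for any two of the supports $S,S',aS'$. So the projections onto $S\cap S'$ and $a(S\cap S')$ commute. As $(x,ax)>0$ for nonzero $x\in S$, these two subspaces coincide. The elements $a$ generate $P$, which is irreducible on $S$. Hence $S=S'$ or $S\perp S'$. In particular, distinct full subgroups have orthogonal supports.

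Let $P$ be full and let $r\in\Gamma$ be a reflection or rotation. Then $rS\cap S\ne0$, so $rS=S$ and $r$ normalizes $P$. If $E-r$ had rank $2$ on $S$, then $r$ would lie in $P$, which acts freely on $S\setminus\{0\}$. If the rank were $1$, every commutator $[r,b]\in P$ with $b\in P$ would be a product of two reflections on $S$, and hence trivial. This contradicts irreducibility. So $r|_S=E$, and \eqref{split} follows.

Let $W^\hh$ be the preimage of $Y^\hh$. It consists of the $w$ for which $\Gamma_w$ has the form in Theorem~\ref{lange}, 2). Its complement is a finite union of subspaces of codimension at least $3$. The Poincar\'e factors of such a group $\Gamma_w$ are full in $\Gamma$. Conversely, a generic fixed vector of a reflection, a rotation or a full Poincar\'e subgroup lies in $W^\hh$. By Theorem~\ref{arm}, $\pi_1(Y^\hh)=\Gamma/\Gamma^\hh$.

Likewise, if $O$ is the image of a small ball about an arbitrary $w\in W$, then $O^\hh$ is path-connected and $\pi_1(O^\hh)=\Gamma_w/(\Gamma_w)^\hh$. The map in the lemma is induced by $\Gamma_w\subset\Gamma$. By \eqref{split}, $\Gamma^\hh\cap\Gamma_w$ is the product of $(\Gamma^\rr)_w$ and those $P_i$ that fix $w$. The group $(\Gamma^\rr)_w$ is generated by reflections and rotations, by Theorem~\ref{lange}, 1) applied to $W/\Gamma^\rr$ near the image of $w$. So $\Gamma^\hh\cap\Gamma_w=(\Gamma_w)^\hh$.
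\end{proof}

\section{Representations of three-dimensional groups}

From now on $\g\cong\su_2$. Since $\g$ has no outer automorphisms, $G=G^0Z$. We represent elements of $G^0$ by unit quaternions $a$, and denote by $\sigma\in G^0$ the image of $-1$.

The module $U_4$ is $\Hb$ with the action $h\mapsto ha^{-1}$; its endomorphisms are the left multiplications. The module $U_3$ is the space $\Hb_0=\R^3$ of imaginary quaternions, and $U_5$ is the space of traceless symmetric $3\times3$ matrices. The complexification of $U_{2m+1}$ is irreducible. That of $U_{4m}$ is the sum of two irreducible modules of dimension $2m$. There are no other real irreducible modules.

Let $T\subset G^0$ be a maximal torus. Then $\dim V^T=\dim V-2q$. The subspace $U_{2m+1}^T$ is a line, on which the nontrivial element of the Weyl group acts by $(-1)^m$. Every vector with infinite stabilizer is conjugate to a vector of $V^T$. So the hypothesis of Lemma~\ref{pi1} holds when $q\ge3$.

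\begin{lemma}\label{rank}
If $g\in G$ and $\Ad(g)\ne E$, then $\rk(E-g|_U)\ge q$. If $q=4$ and some $n_i$ is odd, then $G$ contains a mirror if and only if some $z\in Z$ has the following two properties:
\begin{itemize}
\item[\textup{(a)}] $z=(-1)^m$ on every component $U_{2m+1}$ of $V$, $m\ge0$;
\item[\textup{(b)}] $z^2=-E$ on the component $U_4$, if there is one.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=az$ with $a\in G^0$, $z\in Z$. Decompose $V\otimes\Cb$ into irreducible $G^0$-modules on each of which $z$ is a scalar $\zeta$. On a summand of dimension $d$ the eigenvalues of $g$ are
\[
\zeta\lambda^{d-1},\ \zeta\lambda^{d-3},\ \dots,\ \zeta\lambda^{1-d},\qquad\lambda^2\ne1.
\]
Two consecutive terms cannot both be $1$. So the summand contributes at least $[d/2]$ to the rank, and the numbers $[d/2]$ add up to $q$.

Equality for $d=2m+1\ge3$ means that the first, third, \dots, last terms equal $1$, that is, $\lambda^2=-1$ and $\zeta=(-1)^m$. Given $\lambda^2=-1$, equality for $d=1$ means $\zeta=1$, and for $d=2$ it means $\zeta^2=-1$.
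\end{proof}

Realize $U_{2m+1}$ as the space of real forms of degree $m$ on $\R^3$ modulo the multiples of $(x,x)$. By the Maxwell--Sylvester theorem (see \cite{Ar1}), every nonzero class is represented by a product of $m$ real linear forms, unique up to order and scalar factors. Put
\[
Y_m:=\{(v_1,\dots,v_m)\in(\R^3)^m:|v_1|=\dots=|v_m|\},\qquad D_m:=\Ker(B_m\to\Or_1).
\]
The map $Y_m\to U_{2m+1}$, $(v_j)\mapsto\prod_j(v_j,x)$, is homogeneous and vanishes only at $0$, so it is proper. This gives the following lemma.

\begin{lemma}\label{maxwell}
There is a semialgebraic homeomorphism $Y_m/D_m\to U_{2m+1}$, equivariant for $\SO_3$ and for $B_m/D_m=\Or_1$.
\end{lemma}

\section{Proofs of the main results}\label{proofs}

We write $X=V/G$ and $n=\dim V-3$. The necessity of admissibility in all three theorems rests on one proposition.

\begin{prop}\label{nec}
Suppose that $G$ is not admissible and that $H_i(X,X\setminus\{x\};\R)=0$ for all $x\in X$ and $i\ne n$. Then the type is $(5,4)$ or $(4,3,3)$. Moreover, there is a vector $u$ with $M_u=U_4$ whose stabilizer is finite, contains $\sigma$, is not perfect, and acts freely on $M_u\setminus\{0\}$.
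\end{prop}

\begin{proof}
We have $q\ge4$. Choose $v\in V^T$ whose stabilizer $K$ has the least dimension and, subject to this, the fewest components. The $T$-module $\g v$ has no nonzero fixed vectors, so $V^T\subset N_v$. By minimality and the slice theorem, $N_v^K=V^T$. There are two possibilities:
\begin{itemize}
\item some $n_i$ is odd, $K^0=T$, and $\dim M_v=2q-2$;
\item all $n_i$ are even, $K^0=G^0$, and $\dim M_v=2q$.
\end{itemize}
In both, $K$ acts on the unit sphere of $M_v$ with finite stabilizers. So the real cohomology of $\Sigma_v$ is the $K$-equivariant cohomology of this sphere. As the sphere has dimension at least $5$,
\[
H^j(\Sigma_v;\R)\cong H^j(BK;\R)\qquad(j\le4).
\]
Now $H^{2j}(BK;\R)$ is the space of $\Ad(K)$-invariant forms of degree $j$ on the Lie algebra of $K$. In particular, $H^4(\Sigma_v;\R)\ne0$. By \eqref{loc} and the hypothesis, the reduced real cohomology of $\Sigma_v$ is concentrated in degree $n-d(v)-1=2q-4$. Hence $q=4$ and $H^2(BK;\R)=0$.

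Since $G$ is not admissible, some $n_i$ is odd. So $K^0=T$, and some $g\in K$ inverts $T$. Write $g=az$ with $a\in G^0$, $z\in Z$. Then $a$ represents the nontrivial element of the Weyl group. Since $g$ is trivial on $V^T$, the element $z$ has property (a) of Lemma~\ref{rank}. As $G$ has no mirror, a component $U_4$ must be present. So the type is $(5,4)$ or $(4,3,3)$, and $V=U_4\oplus V^\sigma$.

For $u\in V^\sigma$ define a symmetric $3\times3$ matrix $J(u)$ as follows. If the $U$-component of $u$ is $A\in U_5$, put $J(u):=A^2$. If it is $(v_1,v_2)\in U_3^2$, put $J(u):=v_1v_1^t+v_2v_2^t$. The map $J$ is $Z$-invariant and $G^0$-equivariant. On the nonempty open set where $J(u)$ has simple spectrum, $\Ad(G_u)$ is therefore contained in a Klein four-group. It is also nontrivial. In the first case it contains the centralizer of $A$ in $\SO_3$. In the second, $z$ composed with the half-turn about a normal to $v_1,v_2$ fixes $u$. Thus $G_u$ is finite and not perfect.

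Choose $u$ in this open set with $|G_u|$ minimal. Then $G_u$ is trivial on $N_u\cap V^\sigma$ and contains $\sigma$, so $M_u=U_4$. Suppose that $g\in G_u$ fixes a nonzero vector of $U_4$. It acts there by $h\mapsto bha^{-1}$, preserving orientation, so $\omega(g)\le2$. If $\Ad(g)\ne E$, then $\rk(E-g)\le4$ and $g$ is a mirror, which is excluded. So $\Ad(g)=E$, and $g$ acts on $U_4$ by a left multiplication with a fixed vector. Hence $\rk(E-g)=\omega(g)=0$.
\end{proof}

By \eqref{loc}, the integral local homology at $\pi(u)$ in degree $n-2$ is $H_1(S^3/G_u)\ne0$. So $\pi(u)\notin X^\hh$, and we obtain the following.

\begin{cor}\label{hm}
If $X$ is a homology manifold with boundary, then $G$ is admissible.
\end{cor}

\subsection{Proof of Theorem \ref{main}}

The implication 1)$\Rightarrow$2) is clear. Since $\R_{\ge0}=\R/\{\pm1\}$, Theorem~\ref{model} gives 3)$\Rightarrow$1).

Let $Y$ be a neighbourhood as in 2), and suppose that $G$ is not admissible. By transfer, the real local homology of a finite quotient is concentrated in the top degree. By homothety this holds at every point of $X$. Take $u$ from Proposition~\ref{nec}. After scaling, $u$ lies in an open ball $B$ about $0$ with $\pi(B)\subset Y$.

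A small slice neighbourhood $O_1\subset Y$ of $\pi(u)$ satisfies
\[
O_1^\hh\cong\R^{n-4}\times(U_4\setminus\{0\})/G_u,\qquad\pi_1(O_1^\hh)=G_u.
\]
Choose a neighbourhood $O\subset O_1$ of $\pi(u)$ as in Lemma~\ref{inj}. For small nonzero $h\in U_4$, join $u+h$ to $u-h=\sigma(u+h)$ by a semicircle in $u+U_4$. Its image $\gamma$ is a loop in $O^\hh$ that represents $\sigma\ne E$ in $\pi_1(O_1^\hh)$. So $\gamma$ is not contractible in $O^\hh$, and hence not in $Y^\hh$.

On the other hand, we can close the semicircle by a path in the orbit $G^0(u+h)$. The resulting loop consists of vectors with trivial stabilizer, so it lies in the simply connected set $B\setminus\pi^{-1}(F_3)$. Outside $F_3$ the space $X$ is a manifold with boundary, because there $G_v$ is finite and $\dim M_v\le2$. So $\gamma$ is contractible in $Y^\hh$, a contradiction. \qed

\subsection{Proof of Theorem \ref{pl}}

By Corollary~\ref{hm}, each of the three conditions implies that $G$ is admissible. Assume this. Put $W:=L\oplus V_0$, and let $\overline\Gamma$ be the image of $\Gamma$ in $\Or(W)$. Identify $X$ with $W/\overline\Gamma$ by Theorem~\ref{model}. Apply Lemma~\ref{pi1} to both groups, taking for $F$ the union of their two sets $F_3$. We obtain
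\begin{equation}\label{index}
G/G^\rr\cong\overline\Gamma/\overline\Gamma{}^\rr.
\end{equation}
The theorem now follows from Theorem~\ref{lange}, 1). \qed

\subsection{Proof of Theorem \ref{top}}

We need three observations.

(i) \emph{If $\omega(g)\le2$, then $\rk(E-g|_{V_0})\le2$.} Indeed, $\omega(g|_U)\ge0$ by Lemma~\ref{rank}.

(ii) \emph{In type $(4,4)$, let $g$ act on $U$ by $(h_1,h_2)\mapsto(b_1h_1a^{-1},b_2h_2a^{-1})$, where $b_1=1$ or $b_2=1$. If $\omega(g)\le2$, then $g|_U=E$.} If $a\ne1$, one coordinate contributes $4$ to $\rk(E-g)$. If also $a\ne-1$, the other contributes at least $2$. So $a=1$, and then the rank on $U$ is $0$ or $4$.

(iii) \emph{The kernel of $\widehat C\to\Or(L)$ is solvable. Except in type $(4,4)$, its image has no subgroup isomorphic to $\Ib$.} For $m\ge2$ in rows 2 and 3, and in row 8, the group $\widehat C$ is itself solvable. In the other cases with $q\ge3$ the kernel has order at most $2$. Apart from type $(4,4)$, the image is then $\SO_3$, $\Or_3$, $\SO_3\times\Or_2$ or $\Or_4/\{\pm E\}$. A perfect subgroup of any of these embeds in $\SO_3\times\SO_3$, whereas every homomorphism $\Ib\to\SO_3$ kills the centre.

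\smallskip
The implication 2)$\Rightarrow$1) is clear.

1)$\Rightarrow$3). The group $G$ is admissible by Corollary~\ref{hm}. By Theorem~\ref{lange}, $\overline\Gamma=\overline\Gamma{}^\rr\times\overline P_1\times\dots\times\overline P_k$. The support $S_i$ of $\overline P_i$ lies in $L$ or in $V_0$, since both are invariant.

Let $S_i\subset V_0$. By (iii), the derived series of the preimage of $\overline P_i$ in $\Gamma$ ends with $\{E\}\times\overline P_i$. So $G$ contains a Poincar\'e group $P_i$ with support $S_i$, and $G$ acts on $S_i$ through $P_i$.

Let $S_i\subset L$. By (iii) the type is $(4,4)$, and there is only one such index, say $i=1$. The other factors fix $S_1$ and act on $L=\R^5$ with determinant $1$, so they act trivially on $L$. After a conjugation in $\Sp_2$, the group $\overline P_1$ is the image of $P_1:=\diag(\Ib,1)$. The kernel of $\Sp_2\to\SO_5$ is generated by $\sigma\in Z$. Hence $G$ contains the Poincar\'e group $P_1$, and $G|_U=G^0\times P_1$.

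Thus the $P_i$ are normal in $G$, and restriction to the $S_i\subset V_0$ and, if needed, to $U$ defines a retraction $G\to P_1\times\dots\times P_k$. By (i) and (ii), its kernel contains $G^\rr$. By \eqref{index}, both subgroups have index $120^k$, so they coincide.

3)$\Rightarrow$2). The support $S_i$ of $P_i$ is $G$-invariant and lies in $U$ or in $V_0$. Two supports are equal or orthogonal. They cannot be equal, since the two factors would then share their central involution. If $S_i\subset V_0$ and $\omega(g)\le2$, then $(E-g)S_i$ is $P_i$-invariant, and so it is zero by (i). Hence $G^\rr$ acts trivially on such an $S_i$.

Suppose that all $S_i$ lie in $V_0$, and let $V'$ be the orthogonal complement of their sum. Then $X=V'/G^\rr\times\prod_iS_i/P_i$. The group $G^\rr$ is admissible, because for $q=4$ mirrors have $\omega=2$. By Theorem~\ref{pl}, $V'/G^\rr$ is a vector space or a half-space of dimension at least $4$. If $k>0$, apply Theorem~\ref{lange}, 3).

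Suppose that $S_1\subset U$, so that $S_1\cong U_4$. Since $\sigma\notin P_1\times\dots\times P_k$, the type is $(4,4)$ and the other supports lie in $V_0$. Take $S_1$ as the first coordinate of $U=\Hb^2$. The elements of $G^\rr$ commute with $P_1$, so they have the form in (ii) with $b_1=1$. Hence $G^\rr=G^0\times G'$, where $G'\subset\Or(V_0)$ is generated by reflections and rotations. By Theorem~\ref{model},
\[
X\cong\R\times\Hb/\Ib\times V_0/(G'\times P_2\times\dots\times P_k),
\]
and Theorem~\ref{lange}, 3) applies.

Finally, $\det g=(-1)^{\omega(g)}$. So under condition 3), $G\subset\SO(V)$ if and only if no element has $\omega=1$. The assertion about the boundary follows from Lemma~\ref{pi1}, 2). \qed

\begin{proof}[Proof of Corollary \ref{types}]
For a connected group $Z=\{E,\sigma\}$. By Lemma~\ref{rank}, the admissible connected groups with $q\ge3$ have exactly the eight listed types. For each of the other five types with $q=4$, adjoin to $G^0$ an element $z\in C\times\Or(V_0)$ with properties (a) and (b). The resulting group is generated by $G^0$ and a mirror, so $G=G^\rr\subset\SO(V)$. Now apply Theorems \ref{main}--\ref{model}.
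\end{proof}

\section{Special cases}\label{cases}

We prove Theorem~\ref{model} row by row. All maps below are semialgebraic. Since $V/G=(U/G^0\times V_0)/Z$, it suffices in rows 5--8 to find a $C$-equivariant homeomorphism $U/G^0\to L$.

\subsection{Proof of Theorem \ref{model} for rows 1--3}

We combine Lemma~\ref{maxwell} with Gram matrices, as is done for type $(7)$ in \cite{St2}. The use of the boundary of the positive semidefinite cone follows Arnold \cite{Ar2}.

Let $Y$ be the set of $q\times3$ matrices whose first $m$ rows have equal lengths. The group $\widehat C\subset\Or_q$ acts on $Y$ on the left, and $\SO_3$ acts on the right. By Lemma~\ref{maxwell}, $U=Y/D_m$, and so
\[
V/G=(Y/\SO_3\times V_0)/\Gamma.
\]
Let $S_+$ be the cone of positive semidefinite matrices in $S_0\oplus\R E$. The traceless part and the least eigenvalue define a $\widehat C$-equivariant homeomorphism $S_+\to S_0\times\R_{\ge0}$. The proper map $A\mapsto AA^t$ identifies $Y/\Or_3$ with the set of matrices of rank at most $3$ in $S_+$.

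If $q\le2$, then $Y/\SO_3=Y/\Or_3=S_+\cong S_0\times\R_{\ge0}$.

If $q=3$, then $A\mapsto(AA^t,\det A)$ identifies $Y/\SO_3$ with the set of pairs $(M,t)\in S_+\times\R$ such that $\det M=t^2$. For a fixed traceless part, $\det M$ increases strictly from $0$ to $\infty$ with the least eigenvalue. So the traceless part of $M$ and the number $t$ give an equivariant proper bijection onto $S_0\oplus\det$, as in \cite[Theorem~5.1]{St2}.

If $q=4$, then $Z$ contains the element $z$ of Lemma~\ref{rank}. It is the image of $(-E,E)\in\widehat C\times\Or(V_0)$, so this element lies in $\Gamma$. It acts on $Y$ as $-E\in\Or_3$ does. Therefore $V/G=(Y/\Or_3\times V_0)/\Gamma$. The set $Y/\Or_3$ consists of the singular matrices in $S_+$, and so is equivariantly homeomorphic to $S_0$.

\subsection{Proof of Theorem \ref{model} for rows 4--7}

In type $(4)$ we have $U/G^0=\R_{\ge0}$, with the trivial action of $C$. In types $(4,3)$ and $(4,4)$, the proof of \cite[Theorem~1.4]{St2} shows that the maps
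\[
(h,v)\mapsto(hv\bar h,\ |h|^2-|v|^2),\qquad(h_1,h_2)\mapsto(h_1\bar h_2,\ |h_1|^2-|h_2|^2)
\]
induce $C$-equivariant homeomorphisms $U/G^0\to L$.

For type $(8)$ we use the standard comparison of isotropy data of cohomogeneity one actions. The group $K:=G^0C\cong\SO_4$ acts on $U$ by the isotropy representation of $\mathbf G_2/\SO_4$, which corresponds to a split real form of rank $2$. So every $K$-orbit meets a closed Weyl chamber $\Delta$, a plane angle, exactly once. The stabilizer is a fixed group $M\cong(\Z/2)^2$ in the interior of $\Delta$, and a fixed one-dimensional group $K_\pm\supset M$ on each open boundary ray.

The group $K/G^0=C/\{\pm1\}=\SO_3$ acts on $U/G^0$, and its stabilizers are the images of these groups. The only involution in $G^0$ is $-E$, so $M$ maps onto a Klein four-group. Nonzero vectors have finite stabilizers in $G^0$, so the image of $K_\pm$ is one-dimensional. It is therefore the stabilizer of one of the three axes of the four-group, say $\ell_\pm$.

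Suppose that $\ell_+=\ell_-$. Then $kv\mapsto k\ell_+$, for $k\in K$ and unit $v\in\Delta$, is a continuous map $S^7\to\R\mathrm P^2$. Its composite with an orbit map $C=S^3\to S^7$ is the Hopf map followed by the double covering. This is impossible, since $\pi_3(S^7)=0$.

So $\ell_+\ne\ell_-$. These are exactly the stabilizers along the chamber of diagonal matrices with ordered entries in $U_5$. Thus $U/G^0$ and $U_5$ are quotients of $\SO_3\times\Delta$ by the same equivalence relation, and are equivariantly homeomorphic.

\subsection{Proof of Theorem \ref{model} for row 8}

Here $U$ consists of pairs $(A,B)$ of traceless symmetric $3\times3$ matrices. Write
\[
\det(\lambda E-xA-yB)=\lambda^3-p(x,y)\lambda-r(x,y),
\]
where $p$ and $r$ are binary forms of degrees $2$ and $3$. For any two such forms, let $p_0$ be the traceless part of $p$, and put
\[
\delta(p,r):=\min_{x^2+y^2=1}\bigl(p-(27r^2/4)^{1/3}\bigr).
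\]
Adding $t(x^2+y^2)$ to $p$ adds $t$ to $\delta$. So $(p,r)\mapsto(p_0,r,\delta)$ is an $\Or_2$-equivariant homeomorphism onto $L$.

The characteristic polynomial defines a proper map $\chi\colon U/G^0\to\{\delta\ge0\}$. We have $\delta>0$ exactly when $xA+yB$ has simple spectrum for all $(x,y)\ne0$. In that case the eigenlines of the middle eigenvalue form a line bundle over $\R\mathrm P^1$. Split $\chi^{-1}\{\delta>0\}$ into $\Or_2$-invariant open sets $X_+$ and $X_-$, according to whether this bundle is trivial or not. Both are nonempty: in terms of matrix units,
\[
(E_{11}-E_{22},\,E_{12}+E_{21})\in X_+,\qquad(E_{13}+E_{31},\,E_{23}+E_{32})\in X_-.
\]
We show that $U/G^0$ is the double of $\{\delta\ge0\}$. The two sheets over smooth cubics are known from the theory of determinantal representations \cite{HV}. We need the singular cubics too, and argue directly.

\emph{Step 1: fibres over $\{\delta=0\}$ have at most one point.} Using $\Or_2$, we may assume that $A$ has a multiple eigenvalue. The case $A=0$ is clear. Otherwise take $A=\diag(a,a,-2a)$ and write $B=\left(\begin{smallmatrix}B'&v\\v^t&c\end{smallmatrix}\right)$. With $\mu=\lambda-ax$,
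\[
\det(\lambda E-xA-B)=\det(\mu E-B)+3ax\det(\mu E-B').
\]
So the characteristic polynomials of $B$ and $B'$ are determined. Their ratio $\mu-c-v^t(\mu E-B')^{-1}v$ determines $c$ and the lengths of the projections of $v$ to the eigenspaces of $B'$. Hence $B$ is determined up to the centralizer of $A$.

\emph{Step 2: fibres over $\{\delta>0\}$ have at most two points.} Take $A=\diag(a_1,a_2,a_3)$ with $a_1>a_2>a_3$. For $\{i,j,k\}=\{1,2,3\}$ put $b_k:=B_{kk}$ and $\beta_k:=B_{ij}$. With $\ell_k:=\lambda-xa_k-yb_k$, the determinant is
\[
\ell_1\ell_2\ell_3-y^2\sum_k\ell_k\beta_k^2-2y^3\beta_1\beta_2\beta_3.
\]
Knowing it is equivalent to knowing the $a_k$, the $b_k$, and
\begin{equation}\label{three}
\sum_k\beta_k^2,\qquad\sum_ka_k\beta_k^2,\qquad2\beta_1\beta_2\beta_3-\sum_kb_k\beta_k^2.
\end{equation}
On a fibre we therefore have $\beta_k^2=u_k(t)$ and $\beta_1\beta_2\beta_3=w(t)$, where $u_k$ and $w$ are affine functions of one parameter. The slopes of $u_1,u_2,u_3$ are $a_3-a_2$, $a_1-a_3$, $a_2-a_1$. The value of $t$ determines the $\beta_k$ up to an even number of sign changes, and so determines the orbit. It lies in the compact interval $[t_1,t_2]$ where all $u_k\ge0$. It is also a root of the cubic $\varphi:=u_1u_2u_3-w^2$, whose leading coefficient is positive.

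Suppose that $\varphi$ has three distinct roots in $[t_1,t_2]$. Since $\varphi(t_2)=-w(t_2)^2\le0$, the largest root is $t_2$, and $w(t_2)=0$. Then $\varphi'(t_2)=(u_1u_2u_3)'(t_2)\le0$. This is impossible at the largest of three simple roots.

\emph{Step 3: each of $X_\pm$ maps onto $\{\delta>0\}$.} The Jacobian of \eqref{three} with respect to the $\beta_k$ is $8$ times the determinant with rows
\[
(\beta_k,\ a_k\beta_k,\ \beta_i\beta_j-b_k\beta_k),\qquad k=1,2,3.
\]
If exactly one $\beta_k$ vanishes, this determinant is $\pm\beta_i^2\beta_j^2(a_i-a_j)\ne0$. If no $\beta_k$ vanishes and the determinant is zero, then $\beta_i\beta_j/\beta_k=b_k+xa_k-\lambda$ for some $x,\lambda$ and all $k$. Then $xA+B-\lambda E$ has rank $1$, contrary to $\delta>0$.

So $\chi$ is open on $X_\pm\setminus X'$, where $X'$ is the set of orbits of pairs with a common eigenvector. The set $X'$ is closed and five-dimensional, while $\dim L=7$. Hence $\{\delta>0\}\setminus\chi(X')$ is connected and dense in $\{\delta>0\}$. The set $\chi(X_\pm)$ is closed in $\{\delta>0\}$ and meets this connected set in a nonempty open subset. Thus $\chi(X_\pm)=\{\delta>0\}$.

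By Steps 2 and 3, each of $X_\pm$ maps bijectively onto $\{\delta>0\}$. By properness and Step 1, $\chi$ is bijective over $\{\delta=0\}$. The map $(p_0,r,\pm\delta)$, with the sign $\pm$ on $X_\pm$, is therefore an equivariant proper continuous bijection $U/G^0\to L$.

\subsection{Proof of Theorem \ref{model} for row 9}

Write $U=\Hb\oplus\Cb^3$, where $\Cb^3=\Hb_0\otimes\Cb$. The group $\Or_2$ acts on $\Cb^3$ by unit scalars and complex conjugation. Extend the scalar product to $\Cb^3$ bilinearly, and put $Q(w):=(w,w)$ and $\nu(w):=(w,\bar w)$. These two functions determine the Gram matrix of the real and imaginary parts of $w$. So they separate the $\SO_3$-orbits, and their values are subject only to $\nu\ge|Q|$.

Every $G^0$-orbit in $U$ contains a point $(\rho,w)$ with $\rho\in\R_{\ge0}$. Thus $U/G^0$ is obtained from $\R_{\ge0}\times\Cb^3$ by identifying the points $(0,w)$ with equal $Q$ and $\nu$. In these terms $(b,k)\in\Sp_1\times\Or_2$ fixes $\rho$ and acts on $w$ by $\Ad(b)\otimes k$.

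The elements $z$ of Lemma~\ref{rank} are those of the form $(b,-E)$ on $U$, with $b^2=-1$, that are trivial on $V_0$. They act on $\Cb^3$ by the real reflections $-\Ad(b)$. They generate a normal subgroup $Z_1\subset Z$, acting on $\Cb^3$ as a finite reflection group $R\subset\Or_3$. Since $G$ is admissible, $R\ne\{E\}$. Put $\mathcal Y:=\Cb^3/R$. It suffices to prove the following proposition, and then to multiply by $V_0$ and divide by $Z$.

\begin{prop}\label{flow}
There is a $Z$-equivariant homeomorphism $U/G^0Z_1\to\mathcal Y\times\R$ that preserves $Q$.
\end{prop}

\begin{proof}
Let $\mathcal A=\bigoplus\mathcal A_d$ be the algebra of $R$-invariant polynomials on $\Cb^3$. It is free by Chevalley's theorem. As $R\ne\{E\}$, the nondegenerate form $Q$ is not a polynomial in invariant linear forms. So there are homogeneous generators $Q,f_2,f_3$, of degrees $2,d_2,d_3$. They identify $\mathcal Y$ with $\Cb^3$.

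Let $\alpha$ run over unit normals to the $N$ reflecting hyperplanes of $R$, one for each hyperplane. Consider the vector field
\[
\xi(w):=w-\frac{Q(w)}N\sum_\alpha\frac\alpha{(\alpha,w)}.
\]
For symmetric groups, the sum here governs the motion of the zeros of a polynomial under the heat flow. Inequality \eqref{mono} below is an analogue of de Bruijn's contraction of the zeros towards the real axis \cite{dB}.

The field $\xi$ is $Z$-invariant. For $f\in\mathcal A$ the derivative $\partial_\alpha f$ is divisible by $(\alpha,w)$, so $\xi$ is a degree-preserving derivation of $\mathcal A$. We have $\xi Q=0$, and $\xi f\equiv d\cdot f\pmod Q$ for $f\in\mathcal A_d$. Filtering by powers of $Q$, we see that the eigenvalues of $\xi$ on $Q\mathcal A_{d-2}$ are less than $d$. After adding multiples of $Q$ to $f_2$ and $f_3$, we may thus assume that $\xi f_i=d_if_i$. The flow of $\xi$ on $\mathcal Y$ is then $\Phi_{e^t}$, where
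\[
\Phi_\rho(Q,f_2,f_3):=(Q,\rho^{d_2}f_2,\rho^{d_3}f_3).
\]
In particular, $\Phi_\rho$ commutes with $Z$ for all $\rho\ge0$.

Put $s:=\nu-|Q|\ge0$. Off the reflecting hyperplanes, its derivative along the flow is
\[
2\nu-2\Rea\Bigl(\frac QN\sum_\alpha\frac{\overline{(\alpha,w)}}{(\alpha,w)}\Bigr)\ge2\nu-2|Q|=2s.
\]
A trajectory not contained in the discriminant meets it finitely often. Integrating along such trajectories and using continuity, we obtain
\begin{equation}\label{mono}
s(\Phi_\rho y)\le\rho^2s(y)\qquad(y\in\mathcal Y,\ 0\le\rho\le1).
\end{equation}
So $\nu(\Phi_\rho y)$ is nondecreasing in $\rho\ge0$, and $\nu(c,0,0)=|c|$.

Define a $Z$-equivariant map
\[
\Psi\colon\R_{\ge0}\times\mathcal Y\to\mathcal Y\times\R,\qquad\Psi(\rho,y):=\bigl(\Phi_\rho y,\ \rho-\nu(y)\bigr).
\]
It is proper. Indeed, suppose that $\Psi(\rho,y)$ is bounded. If $\rho\le1$, the second coordinate bounds $\nu(y)$. If $\rho\ge1$, then $\nu(y)\le\nu(\Phi_\rho y)$ is bounded, and the second coordinate bounds $\rho$.

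We compute the fibre over $(y',t)$, where $y'=(c,y_2,y_3)$.

If $(y_2,y_3)\ne0$, then $\rho>0$ and $y=\Phi_{1/\rho}y'$. The function $\rho-\nu(\Phi_{1/\rho}y')$ is strictly increasing. It tends to $+\infty$ as $\rho\to\infty$. It tends to $-\infty$ as $\rho\to0$, because $\nu$ is proper on $\mathcal Y$. So the fibre is one point.

If $y'=(c,0,0)$, a preimage with $\rho>0$ has $y=y'$ and $t=\rho-|c|>-|c|$. A preimage with $\rho=0$ has $Q(y)=c$ and $t=-\nu(y)\le-|c|$. So for $t>-|c|$ the fibre is one point, and for $t\le-|c|$ it is the nonempty set $\{\rho=0,\ Q=c,\ \nu=-t\}$.

Thus $\Psi$ is surjective and has the same fibres as the projection $\R_{\ge0}\times\mathcal Y\to U/G^0Z_1$. It induces the required homeomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{model} for row 10}

By Lemma~\ref{maxwell}, $U_5=Y_2/D_2$, where $Y_2=\{w\in\Cb^3:\Rea Q(w)=0\}$. Let $\widetilde Z$ be the preimage of $Z$ in $\Sp_1\times B_2\times\Or(V_0)$. The group $\widetilde G:=G^0\widetilde Z$ acts on $\Hb\oplus\Cb^3\oplus V_0$ with type $(4,3,3)$, and
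\[
V/G=(\Hb\times Y_2\times V_0)/\widetilde G.
\]
By Lemma~\ref{rank}, $Z$ contains an element $(b,1,E)$ with $b^2=-1$. Since $-E\in D_2$, the group $\widetilde Z$ contains $(b,-E,E)$. So $\widetilde G$ is admissible, and Proposition~\ref{flow} applies to it. The homeomorphism preserves $Q$, so it restricts to the subsets where $\Rea Q=0$. Hence
\[
V/G\cong(Y_2\times\R\times V_0)/\widetilde Z=(U_5\oplus\R\oplus V_0)/Z.
\]
This completes the proof of Theorem~\ref{model}. \qed

\end{document}
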